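\documentclass{amsart}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\sel}{\mathcal F}
\newcommand{\msel}{{/\sel}}
\newcommand{\altsel}{\mathcal G}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\pl}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title[The Rubin formula for derived heights]
{A direct proof of the Rubin formula for derived $p$-adic heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the cohomological $p$-adic $L$-function of an Iwasawa
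cohomology class $z$ vanishes to order at least $r\ge1$. Generalizing a
formula of Rubin, Howard \cite{howard}, Thm.~2.5, showed that the bottom
class $z_0$ then lies in the domain of the $r^\mathrm{th}$ derived height,
and that its height is given by the $r^\mathrm{th}$ derivative of the
$L$-function. His proof finds the kernels of all the derived heights by
Poitou--Tate duality, and then uses induction on $r$. We give a proof
which needs neither step: the polar part of $z/(\gamma-1)^r$ is already a
Selmer class, and its height can be read off from the definition.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction and Notation}

Throughout, $p$ is an odd prime, $F$ is a number field, and $\Sigma$ is a
finite set of places of $F$ which includes those dividing $p\infty$. We
write $G_\Sigma$ for the Galois group of the largest extension of $F$
unramified away from $\Sigma$. The coefficient ring $\cO$ is any Artinian
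local ring of residue characteristic $p$, with the discrete topology. The
case to keep in mind is $\Z/p^k\Z$. Choose a $\Z_p$-extension $F_\infty/F$
and a topological generator $\gamma$ of its Galois group $\Gamma$, and put
$$X=\gamma-1\qquad \Lambda=\cO[[\Gamma]]=\cO[[X]]\qquad J=X\Lambda\qquad
K=\cO((X))\qquad P=K/\Lambda.$$
Inversion on $\Gamma$ extends to an involution $\iota$ of $K$, and
$X^\iota=-\gamma^{-1}X$ is another generator of $J$. Finally, $S$ and $T$
are free $\cO$-modules of finite rank with continuous linear actions of
$G_\Sigma$, and $e:S\times T\to\cO(1)$ is a perfect equivariant pairing.

Section \ref{height} constructs the height pairing of \cite{howard} and its
derived pairings, which are modelled on those of Bertolini and Darmon
\cite{bd}. The cochain formula is the classical one for the Cassels--Tate
pairing, which Howard adapted from Flach \cite{flach}. As in \cite{ms}, we
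lift only one of the two global classes. We use nothing about the pairing
beyond its definition and its $\Lambda$-linearity.

Section \ref{formula} proves Howard's generalization of Rubin's formula
\cite{rubin}, stated below as Theorem \ref{main}. Its deepest assertion is
that a local divisibility, of the $L$-function of $z$ by $X^r$, forces a
global one, of $z_0$ by $X^{r-1}$ inside the Selmer group. In
\cite{howard} this is deduced by induction from the description of the
kernels of the derived heights (Thm.~1.8, Lem.~1.9 and Lem.~2.3 there),
which rests on two applications of Poitou--Tate duality. The class $z/X^r$,
and its use in evaluating the height, come from Howard's proof, where it is
treated as a class with no condition at $p$. Our point is that its polar
part satisfies the Selmer condition at $p$ as well, so that it exhibits the
global divisibility outright.

There are two closely related treatments. Castella and Hsieh \cite{ch},
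\S2.2, derive the formula from Howard's cochain definition, but take the
global divisibility as a hypothesis. Nekov\'a\v{r} \cite{nekovar},
Prop.~11.5.11, proves an analogous formula for the higher heights of a
Selmer complex (compared with those of \cite{bd} in \cite{mcs}). There the
filtration is defined by liftability modulo powers of $J$. Our argument is
in the same spirit, but it applies directly to Howard's pairing and local
conditions, with no Selmer complex or spectral sequence.

The definition of the $L$-function in \cite{howard}, Def.~2.4, includes a
local duality isomorphism, which is used in two of the implications of the
theorem. We prove this isomorphism for every Gorenstein $\cO$, and prove
the rest of the theorem for every $\cO$. Section \ref{example}, which is
not part of the proof, shows that those two implications can be false when
$\cO$ is not Gorenstein.

All cochains are continuous. Archimedean places have no higher cohomology,
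as $p$ is odd, and are ignored. For a finite place $v$ and a discrete
$p$-primary group $A$, let $\inv_v:H^2(F_v,A(1))\cong A$ be the local
invariant, which is functorial in $A$. We quote three facts, each of which
follows from the case of finite modules by passing to the limit.
\begin{itemize}
\item[(i)] $H^3(G_\Sigma,\cO(1))=0$. See \cite{nsw}, 8.3.18.
\item[(ii)] The sum $\sum_{v\in\Sigma}\inv_v$ vanishes on
$H^2(G_\Sigma,\cO(1))$. This is the reciprocity law, \cite{nsw}, 8.1.17.
\item[(iii)] Let $M$ be a discrete $p$-primary Galois module over $F_v$,
and let $M^D$ be the compact module $\Hom(M,\mu_{p^\infty})$. Cup product
makes $H^i(F_v,M^D)$ the character group of $H^{2-i}(F_v,M)$. This is
Tate's local duality, \cite{nsw}, 7.2.6.
\end{itemize}


\section{Residues and the height pairing}
\label{height}

Put
$$S_\Iw=S\otimes_\cO\Lambda\qquad S_K=S\otimes_\cO K\qquad S_P=S_K/S_\Iw,$$
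where $g\in G_\Sigma$ acts as $g\otimes\bar g^{-1}$, with $\bar g$ its
image in $\Gamma$. The submodules $X^nS_\Iw$ define the topology. Thus
$S_P$ is discrete, and cochains with values in $S_P$ lift to $S_K$. We
identify $S$ with $S_\Iw/XS_\Iw$, and define $j:S\hookrightarrow S_P$ by
$j(s)=s\otimes X^{-1}$. The same notation applies to $T$.

Extend $e$ to an equivariant pairing $e_K:S_K\times T_K\to K(1)$ by
$$e_K(s\otimes f,\,t\otimes f')=e(s,t)\,f\,(f')^\iota.$$
Let $\rho:K\to\cO$ send $f$ to the residue of $f\,d\gamma/\gamma$, that is,
to the coefficient of $X^{-1}$ in $f/(1+X)$. Cup products will be formed
with the pairing
$$\rho\circ e_K:S_K\times T_K\to\cO(1).$$
The value $\rho(X^m(X^{-n})^\iota)$ is $0$ for $m\ge n$ and $\pm1$ for
$m=n-1$. Hence this pairing kills $S_\Iw\times T_\Iw$ and identifies
$S_\Iw$ with $\Hom_\cO(T_P,\cO(1))$. For local classes of degree one we
write $\langle x,y\rangle_v=\inv_v(x\cup y)$. Then
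$\langle \lambda x,y\rangle_v=\langle x,\lambda^\iota y\rangle_v$ for
$\lambda\in\Lambda$.

For each $v\in\Sigma$ we are given local conditions
$$H^1_\sel(F_v,S_K)\subset H^1(F_v,S_K)\qquad
H^1_\altsel(F_v,T_K)\subset H^1(F_v,T_K),$$
each the exact annihilator of the other under the $K$-valued local pairing
attached to $e_K$. In particular they are $K$-submodules. As $\rho$ kills
no nonzero ideal of $K$, they are also exact annihilators under
$\langle\ ,\ \rangle_v$.

Let $H^1_\sel(F_v,S_\Iw)$ and $H^1_\sel(F_v,S_P)$ be the preimage and the
image of $H^1_\sel(F_v,S_K)$, and similarly for $T$ and $\altsel$. The
Selmer groups
$$Y_S\subset H^1(G_\Sigma,S_P)\qquad Y_T\subset H^1(G_\Sigma,T_P)$$
consist of the classes satisfying these conditions at every $v\in\Sigma$.
Coboundaries lift to coboundaries, so any cocycle with class in
$H^1_\sel(F_v,S_P)$ is the reduction of a cocycle with class in
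$H^1_\sel(F_v,S_K)$. We call the latter an \emph{admissible lift}, and use
the same term for $T$.

\begin{Lem}\label{propagation}
The image of $H^1_\sel(F_v,S_\Iw)$ in $H^1(F_v,S)$ equals the preimage of
$H^1_\sel(F_v,S_P)$ under $j$.
\end{Lem}
\begin{proof}
If $a$ is the reduction of $u\in H^1_\sel(F_v,S_\Iw)$, then $j(a)$ is the
image of $X^{-1}u\in H^1_\sel(F_v,S_K)$. Conversely, let $a$ be a cocycle
such that $j(a)$ has an admissible lift $\tilde a$. Then $X\tilde a$ has
values in $S_\Iw$, satisfies $\sel$, and reduces to $a$.
\end{proof}

The two ways of propagating $\sel$ to $S$ therefore agree. The resulting
Selmer group $H^1_\sel(F,S)\subset H^1(G_\Sigma,S)$ is $j^{-1}(Y_S)$.

Now let $s$ and $t$ be cocycles with classes in $Y_S$ and $Y_T$. Lift $s$
to a cochain $\tilde s\in C^1(G_\Sigma,S_K)$, and for each $v\in\Sigma$
choose an admissible lift $\tilde t_v$ of the restriction of $t$. As
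$d\tilde s$ has values in $S_\Iw$, the $3$-cocycle $d\tilde s\cup t$ is
defined. By (i) it equals $d\epsilon$ for some
$\epsilon\in C^2(G_\Sigma,\cO(1))$. Each $\tilde s\cup\tilde t_v-\epsilon$
is then a local $2$-cocycle, and we set
\begin{equation}\label{height definition}
h_\gamma(s,t)=\sum_{v\in\Sigma}\inv_v(\tilde s\cup\tilde t_v-\epsilon).
\end{equation}

\begin{Prop}\label{pairing}
Formula \eqref{height definition} defines an $\cO$-bilinear pairing
$h_\gamma:Y_S\times Y_T\to\cO$, and
$h_\gamma(\lambda s,t)=h_\gamma(s,\lambda^\iota t)$ for
$\lambda\in\Lambda$.
\end{Prop}
\begin{proof}
By (ii) the sum does not depend on $\epsilon$. It is therefore linear in
$\tilde s$ and in the family $(t,\tilde t_v)$, and it is enough to show
that it vanishes whenever $s$ or $t$ is a coboundary.

If $s$ is a coboundary, then $\tilde s=da+u$ with $a\in S_K$ and
$u\in C^1(G_\Sigma,S_\Iw)$. Take $\epsilon=u\cup t$. The cocycle at $v$ is
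then the coboundary $da\cup\tilde t_v$.

If $t$ is the reduction of $db$ with $b\in T_K$, then $\tilde t_v=db+u_v$,
where $u_v$ is a cocycle with class in $H^1_\altsel(F_v,T_\Iw)$. Take
$\epsilon=\tilde s\cup db$. The cocycle at $v$ is then
$\tilde s\cup u_v$, which depends only on $\tilde s$ modulo $S_\Iw$.
Replacing $\tilde s$ by an admissible lift of $s$ at $v$ shows that its
invariant is zero.

Finally, the choices $(\lambda\tilde s,t,\tilde t_v)$ and
$(\tilde s,\lambda^\iota t,\lambda^\iota\tilde t_v)$ give the same cup
products.
\end{proof}

\begin{Def}\label{derived}
For $r\ge1$ and $Y=Y_S$ or $Y_T$, let $Y^{(r)}=Y[X]\cap X^{r-1}Y$. The
$r^\mathrm{th}$ \emph{derived height} is
$$h^{(r)}:Y_S^{(r)}\times Y_T^{(r)}\to J^r/J^{r+1}\qquad
h^{(r)}(X^{r-1}y,c)=h_\gamma(y,c)\,X^r,$$
where $y\in Y_S[X^r]$.
\end{Def}

This is well defined. Indeed $c=(X^\iota)^{r-1}c'$ with $c'\in Y_T$, so
$h_\gamma(y,c)=h_\gamma(X^{r-1}y,c')$ depends only on $X^{r-1}y$.

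\begin{Rem}
These are exactly the objects of \cite{howard}, signs included. There $K$
is defined by inverting all power series with a unit coefficient. Such
series are already units in $\cO((X))$, since $\cO$ is Artinian. The Selmer
groups and pairings are then transported from $S_P$ to a limit $S_\infty$
of induced modules, along an isomorphism $\eta_\gamma$ which turns $j$ into
the inclusion $S\subset S_\infty$. We have omitted this transport.

To pass from $P$ to $\cO$, Howard uses the functional \cite{howard}, (3).
For $1\le i\le p^n$, it sends $\gamma^i/(\gamma^{p^n}-1)$ to $1$ if $i=p^n$
and to $0$ otherwise. This functional is $\rho$: as $p$ is nilpotent in
$\cO$, the series $\gamma^{i-1}/(\gamma^{p^n}-1)$ is $X^{i-1-p^n}$ plus
lower powers of $X$. So $\rho\circ e_K$ induces his pairing $e_\infty$, and
applying $\rho$ to the first expression in \cite{howard}, (2), gives
\eqref{height definition}.
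\end{Rem}


\section{Polar parts and derivatives of $L$-functions}
\label{formula}

Write $H^1_\msel=H^1/H^1_\sel$. For each $v\in\Sigma$ the sequence
\begin{equation}\label{singular}
0\to H^1_\msel(F_v,S_\Iw)\to H^1_\msel(F_v,S_K)\to H^1_\msel(F_v,S_P)
\end{equation}
is exact. The first map is injective by the definition of $\sel$ on
$S_\Iw$. If a class in $H^1(F_v,S_K)$ maps into $H^1_\sel(F_v,S_P)$, then
after subtracting an element of $H^1_\sel(F_v,S_K)$ it maps to zero, and so
comes from $H^1(F_v,S_\Iw)$.

Put
$$Z=\bigoplus_{v\mid p}H^1_\msel(F_v,S_\Iw)\qquad
W=\bigoplus_{v\mid p}H^1_\altsel(F_v,T_P).$$
We view $Z$ inside the $K$-module $\bigoplus_{v\mid p}H^1_\msel(F_v,S_K)$,
where its elements can be divided by $X$. For $c\in Y_T$, let $c_p\in W$ be
its localization.

\begin{Lem}\label{duality}
The pairing $\langle\ ,\ \rangle=\sum_{v\mid p}\langle\ ,\ \rangle_v$
induces an injection
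\begin{equation}\label{dual}
Z\to\Hom_\cO(W,\cO).
\end{equation}
It is bijective if $\cO$ is Gorenstein.
\end{Lem}
\begin{proof}
A class in $H^1(F_v,S_\Iw)$ annihilates $H^1_\altsel(F_v,T_P)$ exactly when
its image in $H^1(F_v,S_K)$ annihilates $H^1_\altsel(F_v,T_K)$, that is,
when it satisfies $\sel$. This proves the first claim.

Let $\cO^\vee=\Hom(\cO,\Q_p/\Z_p)$, so that $\Hom_\cO(M,\cO^\vee)$ is the
character group of any $\cO$-module $M$. Characters extend from subgroups.
So by (iii), every linear map $H^1_\altsel(F_v,T_P)\to\cO^\vee$ is given by
cup product with a cocycle $w$ with values in
$T_P^D=\Hom_\cO(T_P,\cO^\vee(1))$. If $\cO$ is finite and Gorenstein, then
$\cO^\vee\cong\cO$ and $T_P^D\cong S_\Iw$, and we are done.

An infinite Gorenstein $\cO$ is still a direct summand of $\cO^\vee$: a
character which is nontrivial on the socle generates a free submodule, and
$\cO$ is self-injective. We then project $w$ to $S_\Iw$. The result is
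continuous, because the image of $w$ in each $(T_P[X^n])^D$ is locally
constant. Indeed, on a small open subgroup that image is a continuous
homomorphism to an abelian group of finite exponent, and a $p$-adic field
has only finitely many abelian extensions of a given exponent.
\end{proof}

\begin{Def}
Let $z\in H^1(G_\Sigma,S_\Iw)$ satisfy $\sel$ at all $v\in\Sigma$ not
dividing $p$, and let $z_0\in H^1(G_\Sigma,S)$ be its reduction modulo $X$.
The \emph{$p$-adic $L$-function} $\pl_z$ is the image of $z$ in $Z$, and
$$\ord(\pl_z)=\sup\{r\ge0: X^{-r}\pl_z\in Z\}.$$
For an integer $0\le r\le\ord(\pl_z)$, the special value of its
$r^\mathrm{th}$ derivative is
$$\lambda_z^{(r)}:W[X]\to J^r/J^{r+1}\qquad
\lambda_z^{(r)}(c)=\langle X^{-r}\pl_z,c\rangle\,X^r.$$
\end{Def}

The next proposition replaces both global duality and the induction.

\begin{Prop}\label{polar}
Let $f\in\Lambda$ be invertible in $K$, and let $[z/f]$ be the image of
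$f^{-1}z\in H^1(G_\Sigma,S_K)$ in $H^1(G_\Sigma,S_P)$. Then $[z/f]\in Y_S$
if and only if $f^{-1}\pl_z\in Z$. In that case
$$h_\gamma([z/f],c)=\langle f^{-1}\pl_z,c_p\rangle
\qquad\text{for all }c\in Y_T.$$
\end{Prop}
\begin{proof}
The image of $f^{-1}z$ in $H^1_\msel(F_v,S_K)$ is zero for $v\nmid p$, and
its images for $v\mid p$ make up $f^{-1}\pl_z$. The first claim is
therefore the exactness of \eqref{singular}.

For the second, let $\tilde s$ in \eqref{height definition} be a cocycle
representing $f^{-1}z$, and take $\epsilon=0$. This gives
$$h_\gamma([z/f],c)=\sum_{v\in\Sigma}\langle f^{-1}z,\tilde c_v\rangle_v.$$
The admissible lift $\tilde c_v$ annihilates $H^1_\sel(F_v,S_K)$, so each
term depends only on the image of $f^{-1}z$ in $H^1_\msel(F_v,S_K)$. The
terms with $v\nmid p$ vanish, and the others add up to
$\langle f^{-1}\pl_z,c_p\rangle$.
\end{proof}

Together with Lemma \ref{propagation}, the following is \cite{howard},
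Thm.~2.5, where $j(z_0)$ is written simply as $z_0$.

\begin{Thm}\label{main}
Let $r$ be an integer with $0\le r\le\ord(\pl_z)$.
\begin{enumerate}
\item The map $\lambda_z^{(0)}$ vanishes if and only if
$z_0\in H^1_\sel(F,S)$.
\item The map $\lambda_z^{(r)}$ vanishes if and only if $r<\ord(\pl_z)$.
\item If $r\ge1$, then $j(z_0)\in Y_S^{(r)}$, and
$$h^{(r)}(j(z_0),c)=\lambda_z^{(r)}(c_p)
\qquad\text{for all }c\in Y_T^{(r)}.$$
\end{enumerate}
The ``only if'' halves of {\rm(a)} and {\rm(b)} presuppose, as in
\cite{howard}, Def.~2.4, that \eqref{dual} is bijective. This holds for
every Gorenstein $\cO$. The other assertions hold for every $\cO$.
\end{Thm}
\begin{proof}
We begin with (c). By Proposition \ref{polar}, the class $y=[z/X^r]$ lies
in $Y_S$. It satisfies $X^{r-1}y=[z/X]=j(z_0)$ and $X^ry=0$. Hence
$j(z_0)\in Y_S^{(r)}$, and the same proposition gives
$$h^{(r)}(j(z_0),c)=h_\gamma(y,c)\,X^r
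=\langle X^{-r}\pl_z,c_p\rangle\,X^r=\lambda_z^{(r)}(c_p).$$

For (b), note that elements of $XZ$ annihilate $W[X]$. Conversely, $W$ is a
quotient of a $K$-module, so $X^\iota:W\to W$ is surjective, with kernel
$W[X]$. A functional on $W$ which kills $W[X]$ thus has the form
$\phi\circ X^\iota$. If \eqref{dual} is bijective, it follows that an
element of $Z$ annihilating $W[X]$ lies in $XZ$. Apply this to
$X^{-r}\pl_z$.

Finally, $z_0\in H^1_\sel(F,S)$ means that $[z/X]\in Y_S$. By Proposition
\ref{polar} this is equivalent to $\ord(\pl_z)>0$. So (a) is the case $r=0$
of (b).
\end{proof}

The formula for ordinary abelian varieties in \cite{howard}, Thm.~4.5, is
obtained there from part (c) with $\cO=\Z/p^k\Z$ by passing to the limit in
$k$, and that step is unchanged. The description of the kernels of the
$h^{(r)}$ is a separate result, needed in \cite{howard} for the
applications to semi-simplicity. We have neither used nor reproved it.


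\section{Non-Gorenstein coefficients}
\label{example}

We show that the proviso in Theorem \ref{main} cannot be dropped. Take
$$k=\mathbf F_p\qquad \cO=k[a,b]/(a,b)^2\qquad F=\Q(\mu_p)\qquad
F_\infty=\Q(\mu_{p^\infty}).$$
Let $\Sigma$ consist of the archimedean places and the prime $v$ above $p$,
and identify $\mu_p$ with $k$. By Kummer theory and Shapiro's lemma, the
norm-compatible $v$-units $1-\zeta_{p^{n+1}}$ define a class
$u\in H^1(G_\Sigma,k_\Iw)$. Its reduction modulo $X$ is the Kummer
character $\beta:G_\Sigma\to k$ of $1-\zeta_p$.

Let $S$ be $\cO$ with $g$ acting as $1+b\beta(g)$, and let
$T=\Hom_\cO(S,\cO(1))$. Let $z$ be the image of $u$ under the equivariant
map $k\to S$ sending $1$ to $a$, so that $z_0=a\beta$. Put
$$H^1_\sel(F_v,S_K)=0\qquad H^1_\altsel(F_v,T_K)=H^1(F_v,T_K).$$

\begin{Prop}
These local conditions are exact annihilators of each other. We have
$\lambda_z^{(0)}=0$, although $z_0\notin H^1_\sel(F,S)$ and
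$\ord(\pl_z)=0$.
\end{Prop}
\begin{proof}
We write $H^i(M)$ for $H^i(F_v,M)$. By (iii), $H^2(k_\Iw)$ is dual to
$H^0(k_P)=k$, and so is killed by $X$. Cochains have compact image, so
$H^i(k_K)=H^i(k_\Iw)[1/X]$. It follows that $H^2(k_K)=0$, and that the
image of $H^1(k_K)$ in $H^1(k_P)$ contains $XH^1(k_P)$. By (iii) again, a
class in $H^1(k_\Iw)$ which annihilates this image is killed by $X$. Thus
the pairing on $H^1(k_K)\times H^1(k_K)$ has trivial left kernel.

Both $S$ and $T$ are extensions of $k$ by $k^2$. As $H^2(k_K)=0$, the
reduction $y\mapsto\bar y$ modulo $(a,b)$ maps $H^1(T_K)$ onto $H^1(k_K)$.
Suppose that $x\in H^1(S_K)$ annihilates $H^1(T_K)$. Then $\bar x=0$, so
$x=ax_1+bx_2$ with $x_1,x_2\in H^1(k_K)$. From
$$\langle x,y\rangle_v=a\langle x_1,\bar y\rangle_v+
b\langle x_2,\bar y\rangle_v$$
we get $x_1=x_2=0$. This proves the first claim.

Every element of $W[X]$ is $j(c)$ for some $c\in H^1(T)$, and
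$$\langle z,j(c)\rangle_v=\pm a\cdot\inv_v(\beta\cup\bar c).$$
The cocycle $b\beta$ is the coboundary of $1\in S$. Pairing it with $c$
gives $b\cdot\inv_v(\beta\cup\bar c)=0$. Since this invariant lies in $k$,
it is zero, and so $\lambda_z^{(0)}=0$.

The first layer of $F_{\infty,v}/F_v$ is generated by a $p^\mathrm{th}$
root of a unit, while $1-\zeta_p$ is a uniformizer of $F_v$. By Kummer
theory, $\beta$ remains nonzero over $F_{\infty,v}$. Over that field
$j(ka)$ is a direct summand of $S_P$, so $j(z_0)$ is nonzero in $H^1(S_P)$.
As $H^1_\sel(F_v,S_P)=0$, we conclude that $z_0\notin H^1_\sel(F,S)$.
Proposition \ref{polar} then gives $\ord(\pl_z)=0$.
\end{proof}

\begin{Rem}
Parts (a) and (b) of Theorem \ref{main} become true for every $\cO$ if
$\lambda_z^{(r)}$ is replaced by the reduction of $X^{-r}\pl_z$ in
$\bigoplus_{v\mid p}H^1_\msel(F_v,S)$. By Lemma \ref{propagation}, this
reduction vanishes exactly when $X^{-r-1}\pl_z$ maps to zero in
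$\bigoplus_{v\mid p}H^1_\msel(F_v,S_P)$. By \eqref{singular}, that happens
exactly when $r<\ord(\pl_z)$.
\end{Rem}


\end{document}
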